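\documentclass[letterpaper, 11pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{bbm}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\id}{\mathbbm{1}}
\newcommand{\card}[1]{|{#1}|}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cen}{C}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\swc}{swc}

\title{The extension property for codes over finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

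\begin{document}

\begin{abstract}
The finite groups over which the MacWilliams Extension Theorem holds for at least one weight are classified. They are the direct products of two groups of coprime orders, where the first has cyclic Sylow subgroups and satisfies an explicit arithmetic condition, and the second is trivial, $Q_8$, or $\SL_2(p)$ with $p\equiv 3 \pmod 4$. The groups with the extension property for the Hamming weight, for some metric, and for all symmetrized weight compositions are also listed. The proofs rest on a necessary and sufficient condition that is valid for every weight on every finite group.
\end{abstract}

\maketitle

\section{Introduction}
MacWilliams proved in \cite{macwilliams} that a weight-preserving isomorphism between two linear codes over a finite field is always induced by a monomial map. The basic problem raised by her theorem is to find all alphabets and weights that have this \emph{extension property}.

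For module alphabets the picture is well developed. After the character-theoretic proof of Ward and Wood \cite{ward-wood}, the theorem was carried over to Frobenius rings and bimodules, see \cite{wood-duality, gnw}. Wood showed in \cite{wood-foundations} that a finite module has the extension property for the Hamming weight exactly when it is pseudo-injective and its socle is cyclic. For symmetrized weight compositions a cyclic socle is sufficient, by the result of ElGarem, Megahed and Wood \cite{elgarem}. Dyshko \cite{dyshko} proved that it is also necessary, and deduced that a module with a noncyclic socle has the extension property for no weight at all. Thus the modules that admit an extension theorem are precisely those with a cyclic socle. On such modules, criteria for individual weights were obtained in \cite{gnilke, dyshko-lee, dyshko-wood}.

The other classical type of alphabet is a finite group $G$, a code being a subgroup of $G^n$, see \cite{forney, loeliger}. If $G$ is abelian, the results above apply, and an extension theorem exists if and only if $G$ is cyclic. Their proofs use the duality of abelian groups. Duality for nonabelian group codes was asked for in \cite{dks} and studied in \cite{julian, wentworth}, but we know of no earlier classification of nonabelian alphabets with the extension property, even for the Hamming weight.

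In this paper we solve the problem for all finite groups. The main result, \Cref{thm:main}, says that $G$ has the extension property for some weight if and only if
\begin{equation*}
G\cong K\times V\;,\qquad \gcd(\card K,\card V)=1\;,
\end{equation*}
where $K$ has cyclic Sylow subgroups and satisfies the condition stated at the beginning of \Cref{sec:z}, and $V$ is trivial, the quaternion group $Q_8$, or $\SL_2(p)$ for a prime $p\equiv 3\pmod 4$. A cyclic socle is therefore no longer enough: there is an extension theorem over $\SL_2(7)$, but none over $\SL_2(5)$ or $Q_{16}$. For the Hamming weight the extension property holds exactly for the groups
\begin{equation*}
1\;,\qquad \Z_m\rtimes \Z_{2^k}\ \ (m \text{ odd, action by inversion})\;,\qquad Q_8\;,\qquad \SL_2(3)
\end{equation*}
and their products with a cyclic group of coprime order, see \Cref{cor:hamming}. We also list the groups with the extension property for some metric, see \Cref{cor:metric}, and for every symmetrized weight composition, see \Cref{cor:complete}.

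The tool is \Cref{thm:criterion}, which decides the extension property for an arbitrary weight by a finite computation on the subgroups of $G$. Its sufficiency part adapts the character argument of \cite{ward-wood, wood-duality}. Its necessity part is a construction of unextendable maps that works over any group. The one deep external result that we use is the Zassenhaus--Suzuki description of the groups whose abelian subgroups are cyclic.

\section{Preliminaries}
All groups are finite. We write $\Z_r$ for the cyclic group of order $r$, $Z(H)$ for the center of $H$, $\Cen_H(X)$ for a centralizer, and $\iota_g$ for the map $x\mapsto gxg^{-1}$. The indicator function of a set $X$ is $\id_X$. Composition of maps is written as juxtaposition.

Let $G$ be a group, called the alphabet. A \emph{code} is a subgroup $C\leq G^n$. A \emph{weight} is any function $\omega:G\to E$, where $E$ is a finite-dimensional complex vector space. It is extended to $G^n$ by $\omega(a)=\sum_{i=1}^n\omega(a_i)$. Its symmetry group is
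\begin{equation*}
U(\omega)=\{\alpha\in\Aut(G)\mid \omega\alpha=\omega\}\;.
\end{equation*}
For $\Gamma\leq\Aut(G)$, a \emph{$\Gamma$-monomial map} is a map of the form
\begin{equation*}
(a_1,\dots,a_n)\mapsto\left(\alpha_1(a_{\pi(1)}),\dots,\alpha_n(a_{\pi(n)})\right)\;,\qquad \pi\in S_n\;,\quad \alpha_i\in\Gamma\;.
\end{equation*}
The alphabet $G$ has the \emph{extension property} for $\omega$ if, for every $n$ and every code $C\leq G^n$, each $\omega$-preserving homomorphism $f:C\to G^n$ extends to a $U(\omega)$-monomial map. All unextendable maps constructed below are injective, so nothing changes if $f$ is required to be injective.

The \emph{Hamming weight} is $\wt=1-\id_{\{1\}}$, and $U(\wt)=\Aut(G)$. The \emph{symmetrized weight composition} $\swc_\Gamma$ sends $g$ to its orbit $\Gamma g$, regarded as a basis vector of the space spanned by the orbits. Its symmetry group is the \emph{closure} $\bar\Gamma$, which consists of the automorphisms that preserve every $\Gamma$-orbit. For the trivial group $\Gamma$ we get the \emph{complete weight composition} $\swc_1$.

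Two homomorphisms $\lambda,\mu:H\to G$ are \emph{$\Gamma$-equivalent} if $\mu=\alpha\lambda$ for some $\alpha\in\Gamma$. An \emph{embedding} is an injective homomorphism. We denote by $I_\Gamma(H)$ a set of representatives of the $\Gamma$-classes of embeddings of $H$ in $G$.

A \emph{coprime product} is a direct product of groups of pairwise coprime orders. In a coprime product every subgroup, every embedding of a subgroup and every automorphism splits along the factors.

\vspace{1em}

\noindent\textbf{The faithful part of a function.}
Let $H$ be a group and let $\xi:H\to E$. For a normal subgroup $N$ of $H$ put
\begin{equation*}
(A_N\xi)(h)=\frac1{\card N}\sum_{x\in N}\xi(hx)\;.
\end{equation*}
The operator $A_N$ is a projection onto the functions that are constant on the cosets of $N$, and $A_NA_{N'}=A_{NN'}=A_{N'}A_N$. Let $N_1,\dots,N_s$ be the minimal normal subgroups of $H$, and define
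\begin{equation*}
P_H=(1-A_{N_1})\cdots(1-A_{N_s})\;.
\end{equation*}
We call $P_H\xi$ the \emph{faithful part} of $\xi$. For $H=1$ the operator $P_H$ is the identity.

\begin{lemma}\label{lemma:faithful-part}
The equality $P_H\xi=0$ holds if and only if $\xi=\xi_1+\dots+\xi_s$, where $\xi_j$ is constant on the cosets of $N_j$. If $\xi$ is a class function, then $P_H\xi=\sum_\chi\langle\xi,\chi\rangle\chi$, where $\chi$ runs over the faithful irreducible characters of $H$.
\end{lemma}
\begin{proof}
We have $P_HA_{N_j}=0$ for all $j$. Conversely, if $P_H\xi=0$, then $\xi=(1-P_H)\xi$, and every term in the expansion of $1-P_H$ has a factor $A_{N_j}$.

The average of an irreducible representation over $N_j$ is the projection onto the $N_j$-fixed subspace, which is $H$-invariant. Hence $A_{N_j}\chi=\chi$ if $N_j\leq\Ker\chi$, and $A_{N_j}\chi=0$ otherwise. This gives the second statement.
\end{proof}

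The next lemma is a simple case of results of Gasch\"utz \cite{gaschutz} and of Caprace and de la Harpe \cite{caprace}. We include a proof.

\begin{lemma}\label{lemma:exists-character}
Let $X_1,\dots,X_r$ be nontrivial normal subgroups of $H$. Suppose that $r\leq p$ for each prime $p$ such that $H$ contains $\Z_p\times\Z_p$. Then $H$ has an irreducible character whose kernel contains no $X_j$. In particular, a group whose abelian subgroups are cyclic has a faithful irreducible character.
\end{lemma}
\begin{proof}
We may assume that the $X_j$ are minimal normal subgroups. The socle of $H$ is the direct product of the nonabelian minimal normal subgroups and of elementary abelian $p$-groups $Y_p$, one for each prime $p$. Each $X_j$ is a nonabelian factor or lies in some $Y_p$.

On each nonabelian factor choose a nontrivial irreducible character. On $Y_p$ choose a linear character that is nontrivial on every $X_j\leq Y_p$. This is clearly possible if $Y_p$ is cyclic. Otherwise $r\leq p$, and the character group of $Y_p$ is not a union of $p$ or fewer proper subgroups. Let $\psi$ be the product of the chosen characters. Any irreducible character of $H$ whose restriction to the socle contains $\psi$ has the required property.
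\end{proof}

We say that a normal subgroup $F$ \emph{supports} $H$ if every faithful irreducible character of $H$ vanishes outside $F$. For example, $Z(Q_8)$ supports $Q_8$. If $F$ supports $H$, then $F\times X$ supports $H\times X$ for any group $X$, because both factors of a faithful irreducible character of $H\times X$ are faithful.

\begin{lemma}\label{lemma:cyclic-normal}
Let $F$ be a cyclic normal subgroup of $H$ with $\Cen_H(F)=F$. Then $F$ supports $H$, and $(P_H\xi)|_F=P_F(\xi|_F)$ for every function $\xi$ on $H$.
\end{lemma}
\begin{proof}
Every subgroup of $F$ is normal in $H$. Let $\chi$ be a faithful irreducible character of $H$. The constituents of $\chi|_F$ are conjugate, so they have the same kernel, and hence they are faithful. Their inertia group is thus $\Cen_H(F)=F$. By Clifford's theorem $\chi$ is induced from $F$, so it vanishes outside $F$.

A normal subgroup of $H$ that meets $F$ trivially centralizes $F$ and is therefore trivial. Hence $H$ and $F$ have the same minimal normal subgroups, which proves the second statement.
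\end{proof}

\section{Extension criterion}\label{sec:criterion}
As in \cite{wood-foundations, dyshko}, we describe a homomorphism $f:C\to G^n$ by coordinates. Let $\lambda_i:C\to G$ be the projection on the $i$th coordinate and let $\mu_i:C\to G$ be the $i$th coordinate of $f$. The map $f$ preserves $\omega$ if and only if
\begin{equation}\label{eq:isometry}
\sum_{i=1}^n\omega\lambda_i=\sum_{i=1}^n\omega\mu_i\;.
\end{equation}
It extends to a $\Gamma$-monomial map if and only if each $\Gamma$-class in $\Hom(C,G)$ contains as many of the $\lambda_i$ as of the $\mu_i$.

\begin{theorem}\label{thm:criterion}
Let $\omega$ be a weight on a finite group $G$ and let $\Gamma=U(\omega)$. The alphabet $G$ has the extension property for $\omega$ if and only if, for every nontrivial subgroup $H\leq G$, the functions
\begin{equation*}
P_H(\omega\lambda)\;,\qquad \lambda\in I_\Gamma(H)\;,
\end{equation*}
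are linearly independent over $\Q$.
\end{theorem}
\begin{proof}
Assume the independence, and let $f$ preserve $\omega$. Let $\nu$ run over representatives of the $\Gamma$-classes in $\Hom(C,G)$. Let $c_\nu$ be the number of the $\lambda_i$ in the class of $\nu$ minus the number of the $\mu_i$ in this class. Then
\begin{equation*}
\sum_\nu c_\nu\,\omega\nu=0\;,\qquad \sum_\nu c_\nu=0\;.
\end{equation*}
Suppose that some $c_\nu$ is nonzero, and let $N$ be minimal among the kernels of the maps $\nu$ with $c_\nu\neq0$. By the second equality the trivial homomorphism is not the only such map, so $N\neq C$. Thus $H=C/N$ is isomorphic to a nontrivial subgroup of $G$.

Apply $A_N$ to the first equality, regard the result as a function on $H$, and apply $P_H$. If $c_\nu\neq 0$ and $\Ker\nu\neq N$, then $N\Ker\nu$ is strictly larger than $N$. The function $A_N(\omega\nu)$ is constant on its cosets, so it is annihilated by $P_H$. What remains is
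\begin{equation*}
\sum_{\Ker\nu=N}c_\nu P_H(\omega\bar\nu)=0\;,
\end{equation*}
where the induced embeddings $\bar\nu:H\to G$ are pairwise inequivalent. This is a contradiction. So all $c_\nu$ vanish and $f$ extends.

Conversely, suppose that $H\neq 1$ and $\sum_{\lambda\in I_\Gamma(H)}c_\lambda P_H(\omega\lambda)=0$, where the $c_\lambda$ are integers, not all zero. Let $N_1,\dots,N_s$ be the minimal normal subgroups of $H$. By \Cref{lemma:faithful-part},
\begin{equation*}
\sum_\lambda c_\lambda\,\omega\lambda=\xi_1+\dots+\xi_s\;,
\end{equation*}
where $\xi_j$ is constant on the cosets of $N_j$. We remove the right side by an alternating sum over a cube; the group used for this is similar to the cube groups of Host and Kra \cite{host-kra}. Let $W$ consist of all families $(h_\varepsilon)$ of elements of $H$, indexed by $\varepsilon\in\{0,1\}^s$, such that for each $j$
\begin{equation*}
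h_\varepsilon N_j=h_{\varepsilon'}N_j\quad\text{whenever $\varepsilon$ and $\varepsilon'$ differ only in position $j$}\;.
\end{equation*}
Then $W$ is a subgroup of $G^{2^s}$. The projections $\pi_\varepsilon:W\to H$ are onto, since $W$ contains the constant families. Their kernels are pairwise different. Indeed, if $\varepsilon_j\neq\varepsilon'_j$, take $1\neq x\in N_j$, and put $h_\delta=x$ when $\delta_j=\varepsilon'_j$ and $h_\delta=1$ otherwise. This family belongs to $\Ker\pi_\varepsilon$ and not to $\Ker\pi_{\varepsilon'}$. Consequently the homomorphisms $\lambda\pi_\varepsilon:W\to G$ are pairwise inequivalent.

Write $|\varepsilon|=\varepsilon_1+\dots+\varepsilon_s$. In the sum $\sum_\varepsilon(-1)^{|\varepsilon|}\xi_j\pi_\varepsilon$ the terms cancel in pairs. Therefore
\begin{equation*}
\sum_{\lambda,\varepsilon}(-1)^{|\varepsilon|}c_\lambda\,\omega\lambda\pi_\varepsilon=0\;.
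\end{equation*}
The coefficients here add up to zero, because $s\geq1$. Moving the negative terms to the right side and repeating terms, we get $\sum_{i=1}^r\omega\nu_i=\sum_{i=1}^r\omega\nu'_i$, where $r\geq 1$ and no $\nu_i$ is equivalent to any $\nu'_j$. Define a code of length $r+2^s$ and a map on it by
\begin{gather*}
C=\{(\nu_1(w),\dots,\nu_r(w),w)\mid w\in W\}\;,\\
f(\nu_1(w),\dots,\nu_r(w),w)=(\nu'_1(w),\dots,\nu'_r(w),w)\;.
\end{gather*}
The homomorphism $f$ is injective and preserves $\omega$. The class of $\nu_1$ occurs more often among the coordinates of $C$ than among those of $f$. Hence $f$ does not extend to a $\Gamma$-monomial map.
\end{proof}

The criterion gives two restrictions on $G$ that hold whatever the weight is. The first is the group form of the obstruction found in \cite{dyshko}. The second has content only for nonabelian groups.

\begin{lemma}\label{lemma:obstruction}
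Suppose that $G$ has the extension property for a weight $\omega$.
\begin{enumerate}
\item[(a)] Every abelian subgroup of $G$ is cyclic.
\item[(b)] Let $F$ support $H$, and let $\lambda,\mu:H\to G$ be embeddings that agree on $F$. Then $\mu=\alpha\lambda\iota_h$ for some $\alpha\in U(\omega)$ and $h\in H$. In particular, $\lambda$ and $\mu$ are $\Aut(G)$-equivalent.
\end{enumerate}
\end{lemma}
\begin{proof}
A noncyclic abelian group $H$ has no faithful irreducible character, so $P_H=0$ by \Cref{lemma:faithful-part}. Thus (a) follows from \Cref{thm:criterion}.

In (b) we may assume $H\neq 1$. The function
\begin{equation*}
\xi=\sum_{h\in H}\omega\lambda\iota_h-\sum_{h\in H}\omega\mu\iota_h
\end{equation*}
is a class function on $H$ that vanishes on $F$. It is orthogonal to all faithful irreducible characters, so $P_H\xi=0$. By \Cref{thm:criterion}, the $U(\omega)$-class of $\mu$ must occur in the first sum. Finally, $\lambda\iota_h=\iota_{\lambda(h)}\lambda$.
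\end{proof}

For positive results we use the following notion. Let $\Gamma\leq\Aut(G)$ and $H\leq G$. A $\Gamma$-invariant function $\omega:G\to\CC$ \emph{separates} $H$ if the functions $P_H(\omega\lambda)$, $\lambda\in I_\Gamma(H)$, are linearly independent over $\CC$. The pair $(G,\Gamma)$ is \emph{separating} if each subgroup of $G$ is separated by some such function. The trivial subgroup is always separated by the constant $1$.

\begin{lemma}\label{lemma:separating}
\begin{enumerate}
\item[(a)] If $(G_1,\Gamma_1)$ and $(G_2,\Gamma_2)$ are separating and the orders of $G_1$ and $G_2$ are coprime, then $(G_1\times G_2,\Gamma_1\times\Gamma_2)$ is separating.
\item[(b)] If $(G,\Gamma)$ is separating, then $G$ has the extension property for $\swc_\Gamma$. It also has the extension property for an integer-valued weight $\omega$ such that $U(\omega)=\Gamma$, $\omega(1)=0$ and, for some $d>0$, $d\leq\omega(g)\leq 2d$ for all $g\neq1$.
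\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $H=H_1\times H_2$ with $H_i\leq G_i$. The minimal normal subgroups of $H$ are those of $H_1$ and those of $H_2$, so $P_H=P_{H_1}\otimes P_{H_2}$. The classes of embeddings of $H$ are the pairs of classes for $H_1$ and $H_2$. If $\omega_i$ separates $H_i$, then $\omega_1\otimes\omega_2$ separates $H$.

(b) Consider the space of $\Gamma$-invariant functions $\omega:G\to\CC$ with $\omega(1)=0$. For $H\neq1$ the operator $P_H$ annihilates constants, so this space contains a function that separates $H$. Hence some maximal minor of the matrix with rows $P_H(\omega\lambda)$ is a nonzero polynomial on this space, and $\omega$ separates $H$ wherever this polynomial does not vanish. The product of these polynomials over all $H\neq 1$ is nonzero at some $\omega$ whose values outside the identity are rational numbers in $[1,2]$. Multiply $\omega$ by a common denominator $d$.

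Since $\omega$ separates $G$, we have $\omega\alpha\neq\omega$ for $\alpha\notin\Gamma$, so $U(\omega)=\Gamma$. By \Cref{thm:criterion}, $G$ has the extension property for $\omega$. A map that preserves $\swc_\Gamma$ also preserves $\omega$, so it extends to a $\Gamma$-monomial map.
\end{proof}

For the Hamming weight, \cref{eq:isometry} becomes
\begin{equation}\label{eq:kernels}
\sum_{i=1}^n\id_{\Ker\lambda_i}=\sum_{i=1}^n\id_{\Ker\mu_i}\;,
\end{equation}
and the same method gives two sharp statements about arbitrary groups. In both we use that, for a normal subgroup $X$ and an irreducible character $\chi$ of $C$, the sum $\sum_{x\in X}\chi(x)$ is $\card X\chi(1)$ if $X\leq\Ker\chi$ and is $0$ otherwise.

Recall that an isometry of the Hamming space $G^n$ is a permutation of the coordinates followed by arbitrary bijections of $G$ in each coordinate. For vector space alphabets the following threshold is due to Dyshko \cite{dyshko-additive}.

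\begin{proposition}\label{prop:length}
Fix $n\geq1$. All Hamming weight-preserving homomorphisms $f:C\to G^n$, for all codes $C\leq G^n$, extend to isometries of the Hamming space if and only if $G$ has no subgroup $\Z_p\times\Z_p$ with $p$ prime and $p<n$.
\end{proposition}
\begin{proof}
Two homomorphisms $C\to G$ have the same kernel if and only if they differ by a bijection of $G$. So $f$ extends to an isometry if and only if the two sides of \cref{eq:kernels} list the same subgroups with the same multiplicities.

Assume the condition on $G$. Cancel equal terms in \cref{eq:kernels} and suppose that some terms remain. Let $N$ be minimal among the remaining kernels, say on the left side. No remaining kernel on the right side lies in $N$, and $C/N$ embeds in $G$. By \Cref{lemma:exists-character} there is an irreducible character $\chi$ of $C$ whose kernel contains $N$ but none of the remaining kernels on the right. Multiply the equation by $\chi$ and sum over $C$. The left side is positive and the right side is zero, a contradiction.

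Now let $H\cong\Z_p\times\Z_p$ be a subgroup of $G$ with $p<n$. Choose homomorphisms $\nu_0,\dots,\nu_p:H\to H$ whose kernels are the $p+1$ subgroups of order $p$. The map
\begin{equation*}
(\underbrace{h,\dots,h}_{p},1,\dots,1)\mapsto(\nu_0(h),\dots,\nu_p(h),1,\dots,1)\;,\qquad h\in H\;,
\end{equation*}
preserves the Hamming weight, and its two lists of kernels are different.
\end{proof}

Call a code \emph{full} if all its coordinate projections are onto $G$. The next statement applies, for instance, to all simple groups and all symmetric groups.

\begin{proposition}\label{prop:full}
All Hamming weight-preserving homomorphisms $f:C\to G^n$ of full codes extend to $\Aut(G)$-monomial maps if and only if $G$ has a faithful irreducible character.
\end{proposition}
\begin{proof}
Let $C$ be full. Summing \cref{eq:kernels} over $C$ shows that all $\mu_i$ are onto, so all $2n$ kernels have the same order. If $\chi$ is a faithful irreducible character of $G$, then $\chi\lambda_i$ is an irreducible character of $C$ with kernel $\Ker\lambda_i$. Multiplying \cref{eq:kernels} by $\chi\lambda_i$ and summing shows that $\Ker\lambda_i$ occurs equally often on both sides. Two surjections onto $G$ with the same kernel differ by an automorphism, so $f$ extends.

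If there is no such $\chi$, then $P_G(\wt)=0$. The construction in the proof of \Cref{thm:criterion}, with $H=G$, gives an unextendable map on a full code.
\end{proof}

\section{Alphabets with cyclic Sylow subgroups}\label{sec:z}
A group whose Sylow subgroups are all cyclic is called a \emph{Z-group}. By the theorem of H\"older, Burnside and Zassenhaus, see \cite{isaacs} (Chapter 5), a Z-group has the form
\begin{equation*}
K=M\rtimes B\;,
\end{equation*}
where $M=K'$ and $B$ are cyclic groups of coprime orders. For a prime $p$ dividing $\card M$, let $M_p$ be the Sylow $p$-subgroup of $M$. We call $K$ \emph{admissible} if each Sylow subgroup $L$ of $B$ satisfies at least one of the following conditions:
\begin{enumerate}
\item[(A1)] on each $M_p$ the group $L$ acts either faithfully or trivially;
\item[(A2)] $\card L\leq\card{\Cen_L(M)}^2$.
\end{enumerate}
The conditions refer only to the action of $K/K'$ on $K'$, so they do not depend on the choice of $B$.

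Since $M=K'$, the group $B$ acts nontrivially on every $M_p$. An automorphism of $M_p$ of order prime to $p$ that fixes a nontrivial element is the identity. So, for $M_1\leq M$, the group $\Cen_B(M_1)$ is the intersection of the groups $\Cen_B(M_p)$ over the primes $p$ dividing $\card{M_1}$.

Call a subgroup \emph{standard} if it has the form $H=M_1B_1$ with $M_1\leq M$ and $B_1\leq B$. Put
\begin{equation*}
F_H=M_1\times\Cen_{B_1}(M_1)\;.
\end{equation*}
This subgroup is cyclic, normal and equal to its centralizer in $H$, so \Cref{lemma:cyclic-normal} applies to it. Let $\Gamma_0(K)$ be the group generated by $\Inn(K)$ and by the automorphisms of $K$ that fix $F_K$ pointwise. For integers $u$ prime to $\card{M_1}$ and $t$ prime to $\card{B_1}$, define
\begin{equation*}
\sigma_{u,t}:H\to H\;,\qquad xy\mapsto x^uy^t\quad(x\in M_1,\ y\in B_1)\;.
\end{equation*}
The map $\sigma_{u,t}$ is an automorphism if and only if $y^t$ and $y$ act on $M_1$ in the same way for all $y\in B_1$, that is, if and only if
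\begin{equation}\label{eq:t}
t\equiv1\pmod{\card{B_1:\Cen_{B_1}(M_1)}}\;.
\end{equation}

\begin{lemma}\label{lemma:standard}
Every subgroup of $K$ is conjugate to a standard one. Every embedding of a standard subgroup in $K$ has the form $\iota_x\sigma_{u,t}$, where $x\in M$ and $t$ satisfies \cref{eq:t}.
\end{lemma}
\begin{proof}
A subgroup whose order divides $\card M$ lies in $M$. By Hall's theorem a subgroup whose order divides $\card B$ is conjugate to a subgroup of $B$, and the conjugating element can be taken in $M$, since $K=MB$. For any $H\leq K$, the normal Hall subgroup $H\cap M$ has a complement in $H$. This gives the first statement.

Subgroups of a cyclic group are determined by their orders. So an embedding of $M_1B_1$, followed by a suitable conjugation by an element of $M$, preserves $M_1$ and $B_1$. It acts on each of them as a power map.
\end{proof}

\begin{lemma}\label{lemma:admissible}
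\begin{enumerate}
\item[(a)] Let $K$ be admissible and let $H$ be standard. Every automorphism $\sigma_{1,t}$ of $H$ that fixes $F_H$ pointwise is the restriction of an element of $\Gamma_0(K)$.
\item[(b)] If some Sylow subgroup of $B$ violates \textup{(A1)}, then some standard subgroup $H$ has a non-inner automorphism that fixes $F_H$ pointwise. If $K$ is not admissible, then $H$ and this automorphism can be chosen so that it does not extend to an automorphism of $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $H=M_1B_1$. We are given that $t\equiv1$ modulo $\card{\Cen_{B_1}(M_1)}$ and modulo $\card{B_1:\Cen_{B_1}(M_1)}$. Let $L$ be a Sylow subgroup of $B$ and put $L_1=L\cap B_1$. We look for an integer $t_L$ such that $t_L\equiv t$ modulo $\card{L_1}$, and $t_L\equiv1$ modulo both $\card{\Cen_L(M)}$ and $\card{L:\Cen_L(M)}$.

If $L_1$ acts on $M_1$ faithfully or trivially, then $t\equiv 1$ modulo $\card{L_1}$, and we take $t_L=1$. Otherwise $L$ violates (A1), so it satisfies (A2). The subgroups of $L$ form a chain, hence $\Cen_L(M)\leq\Cen_L(M_1)<L_1$. It follows that $t\equiv1$ modulo $\card{\Cen_L(M)}$. By (A2) the index $\card{L:\Cen_L(M)}$ divides $\card{\Cen_L(M)}$, so we take $t_L=t$.

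Choose $t'$ with $t'\equiv t_L$ modulo $\card L$ for all $L$. Then $\sigma_{1,t'}$ is an automorphism of $K$ that fixes $F_K$ pointwise and extends $\sigma_{1,t}$.

(b) Let $L$ violate (A1), and let $\card L=\ell^k$ with $\ell$ prime. There is a prime $p$ with $\card{\Cen_L(M_p)}=\ell^i$ and $0<i<k$. Let $L_1\leq L$ have order $\ell^{i+1}$ and put $H=M_pL_1$. Then $\sigma=\sigma_{1,1+\ell^i}$ is an automorphism of $H$ that fixes $F_H$ pointwise. It acts nontrivially on the abelian group $H/M_p$, so it is not inner.

Suppose that $L$ also violates (A2). Write $\card{L:\Cen_L(M)}=\ell^j$, so that $k<2j$. We can choose $p$ with $i<j$. Indeed, if $j=k$, any choice above will do. If $j<k$, choose $p$ with $\Cen_L(M_p)=\Cen_L(M)$; then $i=k-j$ and $0<i<j$. By \Cref{lemma:standard}, an automorphism of $K$ acts on $K/M$ as a $t$th power with $t\equiv1$ modulo $\ell^j$. Thus it fixes the image of $L_1$ in $K/M$ pointwise, and it cannot extend $\sigma$.
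\end{proof}

\begin{proposition}\label{prop:z}
Let $K$ be an admissible Z-group and let $\Gamma_0(K)\leq\Gamma\leq\Aut(K)$. Then $(K,\Gamma)$ is separating.
\end{proposition}
\begin{proof}
It is enough to separate a standard subgroup $H=M_1B_1$. Put $F=F_H$.

First we show that two embeddings $\lambda,\mu$ of $H$ with $\Gamma$-equivalent restrictions to $F$ are $\Gamma$-equivalent. We may assume that they agree on $F$. After composing both with an inner automorphism, we may also assume that $\lambda$ is one of the maps $\sigma_{u,t}$, so that it preserves $H$ and $F$. The embedding $\mu\lambda^{-1}$ fixes $F$ pointwise; write it as $\iota_x\sigma_{u',t'}$ with $x\in M$. Its restriction to $M_1$ shows that we can take $u'=1$. Reduction modulo $M$ shows that $\sigma_{1,t'}$ fixes $\Cen_{B_1}(M_1)$ pointwise. By \Cref{lemma:admissible}(a), $\mu\lambda^{-1}$ is the restriction of an element of $\Gamma_0(K)$, as required.

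By this and \Cref{lemma:cyclic-normal}, a function that separates $F$ also separates $H$. The subgroup $F$ is standard, so each of its embeddings is $\Gamma$-equivalent to an automorphism of $F$. Let $\Delta\leq\Aut(F)$ consist of the automorphisms that are restrictions of elements of $\Gamma$. The classes of embeddings of $F$ correspond to the cosets of $\Delta$ in $\Aut(F)$.

Two elements of $F$ in the same $\Gamma$-orbit are in the same $\Delta$-orbit. Indeed, an element of $\Gamma$ has the form $\iota_x\sigma_{u,t}$, where $\sigma_{u,t}$ belongs to $\Gamma$ and preserves $F$. Moreover, if $g$ and $\iota_x(g)$ both lie in $F$, they have the same component in $M_1$ and the same image in $K/M$, so they are equal. Consequently every $\Delta$-invariant function on $F$ extends to a $\Gamma$-invariant function on $K$.

Let $\varphi$ be a faithful linear character of $F$, and let $\omega$ be such an extension of $\sum_{\delta\in\Delta}\varphi\delta$. The group $\Aut(F)$ permutes the faithful linear characters regularly. So, for $\lambda$ in different cosets of $\Delta$, the functions $\omega\lambda$ are sums of disjoint nonempty sets of faithful characters. Hence $\omega$ separates $F$.
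\end{proof}

\section{Alphabets with a quaternion Sylow subgroup}\label{sec:q}
Let $p$ be an odd prime. We use the following standard facts about $\SL_2(p)$. Its abelian subgroups are cyclic and its Sylow $2$-subgroups are generalized quaternion. Any two different subgroups of order $p$ generate it. Its automorphisms are the conjugations by elements of $\GL_2(p)$.

\begin{proposition}\label{prop:sl}
Let $V$ be $Q_8$ or $\SL_2(p)$ with $p\equiv3\pmod4$. Then $(V,\Aut(V))$ is separating. If $V$ is $Q_8$ or $\SL_2(3)$, then any two embeddings of a subgroup of $V$ in $V$ are $\Aut(V)$-equivalent.
\end{proposition}
\begin{proof}
If $H\leq V$ has only one class of embeddings, then $\id_{\{1\}}$ separates $H$, because $P_H\id_{\{1\}}\neq0$ by \Cref{lemma:faithful-part} and \Cref{lemma:exists-character}. This is the case for all subgroups of $Q_8$, since $\Aut(Q_8)$ is transitive on the elements of order $4$. Let $V=\SL_2(p)$.

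Suppose that $p$ divides $\card H$. We show that there is again only one class of embeddings. This is clear for $H=V$. Otherwise $H$ has a unique subgroup $\langle x\rangle$ of order $p$, so it is conjugate to a group of upper triangular matrices. Then $H=\langle x\rangle\rtimes\langle y\rangle$, where the order of $y$ divides $p-1$ and $yxy^{-1}=x^\theta$ for some $\theta\in\mathbb F_p^*$. For any embedding $\lambda$ there is a basis of $\mathbb F_p^2$ in which
\begin{equation*}
\lambda(x)=\begin{pmatrix}1&1\\0&1\end{pmatrix}\;,\qquad
\lambda(y)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}\;.
\end{equation*}
Here $a^2=\theta$, and $a$ has the same order as $y$. Since $p\equiv3\pmod4$, exactly one of the two square roots of $\theta$ has odd order. So $a$ does not depend on $\lambda$, and all embeddings are equivalent.

Suppose that $p$ does not divide $\card H$. Fix an embedding of the multiplicative group of $\overline{\mathbb F}_p$ in $\CC^*$, and let $\beta(g)$ be the sum of the images of the two eigenvalues of $g\in V$. The function $\beta$ is $\Aut(V)$-invariant. For an embedding $\lambda$ of $H$, the function $\beta\lambda$ is the Brauer character of the representation $\lambda$. As $p$ does not divide $\card H$, it is an ordinary character, and it determines $\lambda$ up to conjugation in $\GL_2(p)$, see \cite{serre} (Sections 15.5 and 18). This character is faithful, of degree $2$ and with trivial determinant. Hence it is either a faithful irreducible character or a sum $\varphi+\varphi^{-1}$ with $\varphi$ faithful and linear. Different characters of this kind have no common constituent. Therefore $\beta$ separates $H$.

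For $p=3$ the subgroups of order prime to $p$ are $1$, $\Z_2$, $\Z_4$ and $Q_8$. Each of them has only one character of this kind, which proves the last statement.
\end{proof}

If all abelian subgroups of $G$ are cyclic, then the Sylow subgroups of $G$ are cyclic or generalized quaternion. Such groups were classified by Zassenhaus \cite{zassenhaus} and Suzuki \cite{suzuki}. We need the following consequence, see \cite{wolf} (Theorems 6.1.11 and 6.3.1) or \cite{wall}.

\begin{theorem}[Zassenhaus, Suzuki]\label{thm:zs}
Let all abelian subgroups of $G$ be cyclic, and let a Sylow $2$-subgroup $S$ of $G$ be generalized quaternion. Let $O$ be the largest normal subgroup of $G$ of odd order. Then $G/O$ is isomorphic to $S$, or it has a subgroup of index $1$ or $2$ isomorphic to $\SL_2(p)$ for an odd prime $p$.
\end{theorem}

\begin{proposition}\label{prop:structure}
Suppose that $G$ has the extension property for some weight and is not a Z-group. Then $G$ is a coprime product $O\times V$, where $O$ is a Z-group and $V$ is $Q_8$ or $\SL_2(p)$ with $p\equiv3\pmod4$.
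\end{proposition}
\begin{proof}
By \Cref{lemma:obstruction}(a), \Cref{thm:zs} applies. We use its notation. The group $O$ is a Z-group.

\emph{Step 1: $G/O$ is $Q_8$ or $\SL_2(p)$.} Two embeddings of $Q_8$ in $G$ can be conjugated into $S$. Then they agree on $Z(Q_8)$, as $S$ has only one involution. By \Cref{lemma:obstruction}(b) they are $\Aut(G)$-equivalent. Every element of order $4$ of $S$ lies in a subgroup $Q_8$. Hence $\Aut(G)$ is transitive on the elements of order $4$ of $G$.

If $\card S\geq16$, then one element of order $4$ is a square, so all of them are. Since $S$ is generated by elements of order $4$, a subgroup of index $2$ in $G$ would contain $S$, which is impossible. So in this case $G$ has no subgroup of index $2$. The claim now follows from \Cref{thm:zs}.

\emph{Step 2: $S$ centralizes $O$.} The groups $O'$ and $O/O'$ are cyclic, so $O$ has a series of characteristic subgroups with factors of prime order. For each factor $X$, conjugation gives a homomorphism $\theta_X:G\to\Aut(X)$. The group $\Aut(X)$ is abelian, and therefore
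\begin{equation}\label{eq:invariant}
\theta_X\alpha=\theta_X\quad\text{for all }\alpha\in\Aut(G)\;.
\end{equation}
So $\theta_X$ takes the same value on all elements of order $4$. In $Q_8$ one such element is a product of two others, so this value is $1$. Thus $S$ acts trivially on all factors of the series. Since $\card S$ is prime to $\card O$, it centralizes $O$.

\emph{Step 3: $G=O\times V$ with $V\cong G/O$.} If $G/O\cong Q_8$, this follows from Step 2.

Let $G/O\cong\SL_2(p)$ with $p\geq5$, and let $V$ be the normal subgroup generated by the conjugates of $S$. It centralizes $O$. Its image in $G/O$ is normal and not central, so $VO=G$. Since $V/(V\cap O)$ is perfect, $V/V'$ has odd order. But $V$ is generated by $2$-elements, so $V=V'$. Hence $V\cap O\leq V'\cap Z(V)$. By transfer, $V'\cap Z(V)$ meets every abelian Sylow subgroup of $V$ trivially, see \cite{isaacs} (Chapter 5). The Sylow subgroups of odd order are cyclic, so $V\cap O=1$.

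Let $G/O\cong\SL_2(3)$. Then $S\cong Q_8$, and $SO=S\times O$ is normal of index $3$. So $S$ is characteristic in $G$, and $G/SO$ acts on $S/Z(S)$ as the subgroup of order $3$ of $\Aut(S/Z(S))\cong S_3$. Let $T$ be a Sylow $3$-subgroup of $G$. Let $Y$ be the subgroup of order $3$ of $T\cap O$ if $T\cap O\neq1$, and let $Y=1$ otherwise. Choose $\tau\in\Aut(S)$ that induces a transposition in $S_3$. The subgroup $Y\times Z(S)$ supports $Y\times S$. By \Cref{lemma:obstruction}(b) there is $\alpha\in\Aut(G)$ that fixes $Y$ pointwise and restricts to $\tau$ on $S$. A transposition inverts the $3$-cycles, so $\alpha$ inverts $G/SO$.

Both $T$ and $\alpha(T)$ are Sylow subgroups of $\Cen_G(Y)$. Composing $\alpha$ with an inner automorphism, we get $\alpha'$ that preserves $T$, fixes $Y$ pointwise and inverts $G/SO$. On the cyclic group $T$ it is a $t$th power with $t\equiv-1\pmod3$. This forces $Y=1$. Thus $\card T=3$, the order of $O$ is prime to $3$, and $\alpha'$ inverts $T$. By \cref{eq:invariant}, $\theta_X(T)=1$ for all $X$, so $T$ centralizes $O$. We take $V=ST$.

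In all cases the orders of $O$ and $V$ are coprime, because $G$ has no noncyclic abelian subgroup.

\emph{Step 4: if $V=\SL_2(p)$, then $p\equiv3\pmod4$.} Otherwise there is $a\in\mathbb F_p$ with $a^2=-1$. Put
\begin{equation*}
x=\begin{pmatrix}1&1\\0&1\end{pmatrix}\;,\qquad y=\begin{pmatrix}a&0\\0&-a\end{pmatrix}\;,\qquad H=\langle x,y\rangle\;.
\end{equation*}
The element $y$ inverts $x$. By \Cref{lemma:cyclic-normal}, the cyclic subgroup $F=\langle x,y^2\rangle$ supports $H$. The automorphism $x\mapsto x$, $y\mapsto y^{-1}=-y$ of $H$ fixes $F$ pointwise. By \Cref{lemma:obstruction}(b) it is induced by a matrix in $\GL_2(p)$. This matrix commutes with $x$, so it is upper triangular, and conjugation by it does not change the diagonal of $y$. This is a contradiction.
\end{proof}

\section{Main result}
We can now determine all groups that admit an extension theorem. For abelian groups the statement reduces to the results of \cite{elgarem} and \cite{dyshko}.

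\begin{theorem}\label{thm:main}
For a finite group $G$ the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ has the extension property for some weight.
\item[(ii)] $G$ has the extension property for an integer-valued weight that is zero at the identity and positive elsewhere.
\item[(iii)] $G$ has the extension property for $\swc_{\Aut(G)}$.
\item[(iv)] $G$ is a coprime product $K\times V$, where $K$ is an admissible Z-group and $V$ is trivial, $Q_8$, or $\SL_2(p)$ for a prime $p\equiv3\pmod4$.
\end{enumerate}
If these conditions hold and $\Inn(G)\leq\Gamma\leq\Aut(G)$, then $G$ has the extension property for $\swc_\Gamma$ if and only if $\bar\Gamma$ contains $\Gamma_0(K)\times\Aut(V)$.
\end{theorem}
\begin{proof}
Each of (ii) and (iii) implies (i). Assume (i). By \Cref{prop:structure}, $G$ is a coprime product $K\times V$ with $K$ a Z-group and $V$ as in (iv). If $K$ were not admissible, \Cref{lemma:admissible}(b) would give an automorphism of a subgroup $H\leq K$ that fixes $F_H$ pointwise and does not extend to $K$, hence not to $G$. Since $F_H$ supports $H$, this contradicts \Cref{lemma:obstruction}(b). So (iv) holds.

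Assume (iv). A subgroup of $\Aut(G)$ that contains $\Gamma_0(K)\times\Aut(V)$ has the form $\Gamma_1\times\Aut(V)$ with $\Gamma_1\geq\Gamma_0(K)$. By \Cref{prop:z}, \Cref{prop:sl} and \Cref{lemma:separating}(a), it forms a separating pair with $G$. Now \Cref{lemma:separating}(b) gives (ii) and (iii). Since $\swc_\Gamma=\swc_{\bar\Gamma}$, it also gives the sufficiency in the last statement.

Finally, let $\Gamma\geq\Inn(G)$ and let $G$ have the extension property for $\swc_\Gamma$. By \Cref{lemma:obstruction}(b), embeddings that agree on a supporting subgroup are $\bar\Gamma$-equivalent. The subgroup $F_K\times V$ supports $G$, so $\bar\Gamma$ contains $\Gamma_0(K)\times1$. Let $V\neq1$ and $\alpha\in\Aut(V)$. Choose a subgroup $Q\cong Q_8$ of $V$. The subgroup $K\times Z(Q)$ supports $K\times Q$ and is fixed pointwise by $1\times\alpha$. Hence some element $1\times\gamma$ of $\bar\Gamma$ agrees with $1\times\alpha$ on $K\times Q$. An automorphism of $V$ that fixes $Q$ pointwise is trivial; for $V=\SL_2(p)$ this is Schur's lemma, as $Q$ is absolutely irreducible. So $\gamma=\alpha$, and $\bar\Gamma$ contains $1\times\Aut(V)$.
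\end{proof}

For odd $m>1$ and $k\geq1$, let $D_{m,k}=\Z_m\rtimes\Z_{2^k}$, where a generator of $\Z_{2^k}$ acts by inversion. For $k=1$ this is a dihedral group. Call a weight \emph{symmetric} if $\omega(g^{-1})=\omega(g)$ for all $g$. Every weight for which $\omega(g^{-1}h)$ is a metric on $G$ is symmetric.

\begin{corollary}\label{cor:metric}
A finite group $G$ has the extension property for some symmetric weight if and only if it is a coprime product of a cyclic group and one of the groups
\begin{equation*}
1\;,\qquad D_{m,k}\;,\qquad Q_8\;,\qquad \SL_2(p)\quad(p\equiv3\bmod 4)\;.
\end{equation*}
In this case the weight can be chosen so that $\omega(g^{-1}h)$ is an integer-valued metric on $G$, invariant under left and right translations and under all automorphisms.
\end{corollary}
\begin{proof}
Let $G$ have the extension property for a symmetric weight $\omega$. Write $G=K\times V$ as in \Cref{thm:main}, with $K=M\rtimes B$. The inclusion of $B$ and the embedding $y\mapsto y^{-1}$ give the same function $\omega\lambda$. By \Cref{thm:criterion} they are equivalent, so an automorphism of $K$ inverts $B$. By \Cref{lemma:standard} and \cref{eq:t}, $\card{B:\Cen_B(M)}\leq2$. If this index is $1$, then $K$ is cyclic. If it is $2$, then a generator of $B$ inverts every $M_p$, so $K\cong\Z_r\times D_{m,k}$. In this case $\card K$ is even and $V=1$.

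Conversely, let $K$ be cyclic or a coprime product $\Z_r\times D_{m,k}$. The Sylow subgroups of $B$ that act trivially satisfy (A1). The group $\Z_{2^k}$ satisfies (A1) if $k=1$ and (A2) if $k\geq2$. So $K$ is admissible. Moreover, every automorphism $\sigma_{u,t}$ of a standard subgroup extends to $K$. Indeed, $u$ and $t$ can be lifted to units modulo $\card M$ and $\card B$, and then \cref{eq:t} for $K$ holds automatically. Thus any two embeddings of a subgroup of $K$ are $\Aut(K)$-equivalent.

It follows that each element of $K$ is sent to its inverse by an automorphism. The same is true in $Q_8$, and in $\SL_2(p)$, where $g^{-1}$ is similar to $g$. So for the listed groups every $\Aut(G)$-invariant weight is symmetric. The pair $(G,\Aut(G))$ is separating, and we take $\omega$ from \Cref{lemma:separating}(b). The bounds $d\leq\omega(g)\leq2d$ give the triangle inequality.
\end{proof}

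\begin{corollary}\label{cor:hamming}
A finite group $G$ has the extension property for the Hamming weight if and only if it is a coprime product of a cyclic group and one of the groups
\begin{equation*}
1\;,\qquad D_{m,k}\;,\qquad Q_8\;,\qquad \SL_2(3)\;.
\end{equation*}
\end{corollary}
\begin{proof}
For every embedding $\lambda$ of a nontrivial group $H$ we have $P_H(\wt\lambda)=-P_H\id_{\{1\}}$. By \Cref{thm:criterion}, the extension property holds if and only if each subgroup of $G$ has a faithful irreducible character and only one $\Aut(G)$-class of embeddings. For the listed groups the first condition follows from \Cref{lemma:exists-character}. The second follows from \Cref{prop:sl} and the proof of \Cref{cor:metric}.

By \Cref{cor:metric} it remains to exclude a factor $\SL_2(p)$ with $p\geq7$. This group has a cyclic subgroup of order $p+1\geq8$. The subgroup has more than two generators, and at most two of them have the same trace. Automorphisms of $\SL_2(p)$ preserve traces, so there is more than one class of embeddings.
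\end{proof}

Over a module, the extension property for $\swc_\Gamma$ does not depend on $\Gamma$, see \cite{dyshko}. Over a group it does.

\begin{corollary}\label{cor:complete}
For a finite group $G$ the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ has the extension property for $\swc_\Gamma$ for every $\Gamma\leq\Aut(G)$.
\item[(ii)] $G$ has the extension property for the complete weight composition.
\item[(iii)] $G$ is a coprime product of a cyclic group and of groups $\Z_p\rtimes B$, where $p$ is a prime and $B\leq\Aut(\Z_p)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Regard $\swc_1$ as the inclusion of $G$ in the group algebra $\CC G$. For $H\leq G$ put
\begin{equation*}
e_H=\prod_N\Bigl(1-\frac1{\card N}\sum_{x\in N}x\Bigr)\in\Q H\;,
\end{equation*}
where $N$ runs over the minimal normal subgroups of $H$. This is a central idempotent, and $P_H(\swc_1\lambda)(h)=\lambda(he_H)$. All these maps are defined over $\Q$. So, by \Cref{thm:criterion}, (ii) means that for each $H\leq G$ the embeddings of $H$ are linearly independent as maps $\CC He_H\to\CC G$.

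Clearly (i) implies (ii). Assume (ii), and let $\Gamma=\bar\Gamma$. The linear map that sends an orbit $\Gamma g$ to $\sum_{\gamma\in\Gamma}\gamma(g)$ carries $P_H(\swc_\Gamma\lambda)$ to $\sum_{\gamma\in\Gamma}P_H(\swc_1\gamma\lambda)$. These sums are independent for $\lambda\in I_\Gamma(H)$, so (i) holds.

We next deduce (iii) from (ii). Write $G=K\times V$ as in \Cref{thm:main}, with $K=M\rtimes B$. By \Cref{lemma:obstruction}(b), an automorphism of a subgroup $H$ that fixes a supporting subgroup pointwise is inner in $H$. This fails for $Q_8$, so $V=1$. By \Cref{lemma:admissible}(b), each Sylow subgroup $L$ of $B$ satisfies (A1).

Let $M_1$ be the product of the groups $M_p$ on which $L$ acts nontrivially, and suppose that its order is composite. Put $H=M_1L$. Choose $N<M_1$ of prime order and $x_0\in M_1\setminus N$. The map $\Phi=\sum_{x\in N}\iota_x$ sends $he_H$ to $\card Nhe_H$ for $h\in M_1$. An element $h\in H\setminus M_1$ commutes with no nontrivial element of $M_1$, so $x\mapsto xhx^{-1}h^{-1}$ permutes $N$, and
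\begin{equation*}
\Phi(he_H)=\Bigl(\sum_{x\in N}x\Bigr)he_H=0\;.
\end{equation*}
Hence $\Phi=\iota_{x_0}\Phi$ on $\CC He_H$. This is a relation between $2\card N$ different embeddings, a contradiction. So each $L$ acts nontrivially on at most one $M_p$; this $M_p$ has prime order, and the action is faithful. Since every $M_p$ is acted on nontrivially by some $L$, (iii) follows.

Assume (iii). Independence is preserved under tensor products, so we may assume that $G$ is cyclic, or that $G=M\rtimes B$ with $\card M=p$ and $B\leq\Aut(M)$. For a linear character $\varphi$ of a cyclic group, let $e_\varphi$ be the corresponding primitive idempotent.

Let $H\neq1$ be cyclic and let $\varphi$ be a faithful character of $H$, so that $e_\varphi\in\CC He_H$. Suppose that $\sum_\lambda c_\lambda\lambda(e_\varphi)=0$, and let $z_X\in\CC X$ be the part of this sum over the embeddings with image $X$. Different cyclic subgroups of $G$ of the same order meet trivially, so $z_X$ is a multiple of the identity. The sum of its coefficients is zero, so $z_X=0$. The terms $\lambda(e_\varphi)$ in $z_X$ are different primitive idempotents of $\CC X$. Hence all $c_\lambda$ vanish.

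A noncyclic subgroup has the form $H=MB_1$ with $B_1\neq1$. By \Cref{lemma:standard} its embeddings are the maps $\iota_x\sigma_{u,1}$, where $x\in M$ and $u\in\mathbb F_p^*$. Let $\varphi$ be a nontrivial character of $M$, and define $\varphi_u$ by $\varphi_u(x^u)=\varphi(x)$. For $y\in B_1$ we have $e_\varphi y\in\CC He_H$ and
\begin{equation*}
\iota_x\sigma_{u,1}(e_\varphi y)=\varphi_u(xyx^{-1}y^{-1})\,e_{\varphi_u}y\;.
\end{equation*}
A relation with coefficients $c(x,u)$ therefore gives $\sum_xc(x,u)\varphi_u(xyx^{-1}y^{-1})=0$ for all $u$, $\varphi$ and $y$. As $\varphi$ and $y$ vary, the function $x\mapsto\varphi_u(xyx^{-1}y^{-1})$ runs over all characters of $M$. Hence all $c(x,u)$ vanish, and (ii) holds.
\end{proof}

\begin{remark}
The groups $Q_{16}$, $\SL_2(5)$ and $\Z_5\rtimes\Z_8$, with an action of order $4$, have the extension property for no weight, although all their subgroups have a cyclic socle. The group $\Z_7\rtimes\Z_3$ has it for the complete weight composition, but for no metric. The group $Q_8$ has it for the Hamming weight, but not for the complete weight composition. The group $\SL_2(7)$ has it for a metric, but not for the Hamming metric. Since $\SL_2(7)$ contains $Q_{16}$, the class in \Cref{thm:main} is not closed under taking subgroups.
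\end{remark}

\begin{remark}
The group analogue of pseudo-injectivity is \emph{homogeneity}: every isomorphism between subgroups extends to an automorphism. The proof of \Cref{cor:hamming} shows that $G$ has the extension property for the Hamming weight exactly when it is homogeneous and its abelian subgroups are cyclic. Finite homogeneous groups were classified by Cherlin and Felgner \cite{cherlin}, and that classification is not used above. The list, as given in \cite{brenner}, includes $\SL_2(5)$, but Step 4 of \Cref{prop:structure} shows that this group is not homogeneous. A count confirms this. The group $\SL_2(5)$ has six dicyclic subgroups of order $20$, each with $40$ automorphisms. This gives $240$ embeddings, while $\card{\Aut(\SL_2(5))}=120$.
\end{remark}

\begin{remark}
For a nontrivial group $\Gamma$ that does not contain $\Inn(G)$, the extension property for $\swc_\Gamma$ is decided by \Cref{thm:criterion} through finitely many rank computations. We do not give a closed list of all such pairs $(G,\Gamma)$.
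\end{remark}

\begin{thebibliography}{99}

\bibitem{brenner}
S.~Brenner, Tuple regularity and $k$-ultrahomogeneity for finite groups, arXiv:2307.08298.

\bibitem{caprace}
P.-E.~Caprace and P.~de la Harpe, Groups with irreducibly unfaithful subsets for unitary representations, \emph{Confluentes Math.} 12 (2020).

\bibitem{cherlin}
G.~Cherlin and U.~Felgner, Homogeneous finite groups, \emph{J. London Math. Soc.} 62 (2000), 784--794.

\bibitem{dks}
S.~Dougherty, J.-L.~Kim and P.~Sol\'e, Open problems in coding theory, \emph{Contemp. Math.} 634 (2015), 79--99.

\bibitem{dyshko-additive}
S.~Dyshko, On extendibility of additive code isometries, arXiv:1406.1714.

\bibitem{dyshko}
S.~Dyshko, When the extension property does not hold, arXiv preprint, December 2015.

\bibitem{dyshko-lee}
S.~Dyshko, The extension theorem for Lee and Euclidean weight codes over integer residue rings, \emph{Des. Codes Cryptogr.} 87 (2019).

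\bibitem{dyshko-wood}
S.~Dyshko and J.~A.~Wood, MacWilliams extension property for arbitrary weights on linear codes over module alphabets, \emph{Des. Codes Cryptogr.} 90 (2022).

\bibitem{elgarem}
N.~ElGarem, N.~Megahed and J.~A.~Wood, The extension theorem with respect to symmetrized weight compositions, in \emph{Coding Theory and Applications}, Springer, 2015.

\bibitem{forney}
G.~D.~Forney, On the Hamming distance properties of group codes, \emph{IEEE Trans. Inform. Theory} 38 (1992), 1797--1801.

\bibitem{gaschutz}
W.~Gasch\"utz, Endliche Gruppen mit treuen absolut-irreduziblen Darstellungen, \emph{Math. Nachr.} 12 (1954), 253--255.

\bibitem{gnilke}
O.~W.~Gnilke, M.~Greferath, T.~Honold, J.~A.~Wood and J.~Zumbr\"agel, The extension theorem for bi-invariant weights over Frobenius rings and Frobenius bimodules, \emph{Contemp. Math.} 727 (2019).

\bibitem{gnw}
M.~Greferath, A.~Nechaev and R.~Wisbauer, Finite quasi-Frobenius modules and linear codes, \emph{J. Algebra Appl.} 3 (2004), 247--272.

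\bibitem{host-kra}
B.~Host and B.~Kra, Nonconventional ergodic averages and nilmanifolds, \emph{Ann. of Math.} 161 (2005), 397--488.

\bibitem{isaacs}
I.~M.~Isaacs, \emph{Finite Group Theory}, American Mathematical Society, 2008.

\bibitem{julian}
M.~R.~Julian, Codes over non-abelian groups do not have MacWilliams duality, AMS meeting abstract 1126-20-401, 2017.

\bibitem{loeliger}
H.-A.~Loeliger, Signal sets matched to groups, \emph{IEEE Trans. Inform. Theory} 37 (1991), 1675--1682.

\bibitem{macwilliams}
F.~J.~MacWilliams, \emph{Combinatorial Problems of Elementary Abelian Groups}, Ph.D. thesis, Radcliffe College, 1962.

\bibitem{serre}
J.-P.~Serre, \emph{Linear Representations of Finite Groups}, Springer, 1977.

\bibitem{suzuki}
M.~Suzuki, On finite groups with cyclic Sylow subgroups for all odd primes, \emph{Amer. J. Math.} 77 (1955), 657--691.

\bibitem{wall}
C.~T.~C.~Wall, On the structure of finite groups with periodic cohomology, in \emph{Lie Groups: Structure, Actions, and Representations}, Progr. Math. 306, Birkh\"auser, 2013.

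\bibitem{ward-wood}
H.~N.~Ward and J.~A.~Wood, Characters and the equivalence of codes, \emph{J. Combin. Theory Ser. A} 73 (1996), 348--352.

\bibitem{wentworth}
P.~Wentworth-Nice, A duality for nonabelian group codes, arXiv:2402.17597.

\bibitem{wolf}
J.~A.~Wolf, \emph{Spaces of Constant Curvature}, 6th ed., AMS Chelsea, 2011.

\bibitem{wood-duality}
J.~A.~Wood, Duality for modules over finite rings and applications to coding theory, \emph{Amer. J. Math.} 121 (1999), 555--575.

\bibitem{wood-foundations}
J.~A.~Wood, Foundations of linear codes defined over finite modules: the extension theorem and the MacWilliams identities, in \emph{Codes over Rings}, World Scientific, 2009, 124--190.

\bibitem{zassenhaus}
H.~Zassenhaus, \"Uber endliche Fastk\"orper, \emph{Abh. Math. Sem. Univ. Hamburg} 11 (1935), 187--220.

\end{thebibliography}

\end{document}
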